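# Smale–Williams attractors and periodic windows in Froude pendulums with periodic braking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate Smale–Williams attractors in two mechanical models: a pair of alternately braked Froude pendulums, and a single braked pendulum with delayed feedback. We prove that both models have such attractors when friction and coupling are weak and modulation is slow. We also determine their chart of regimes in this limit. The phase dynamics reduces to the double standard map $\psi\mapsto2\psi+c+\sqrt{1+\sigma^2}\sin\psi$, where $\sigma$ is the detuning from resonance. Solenoids occupy a region that extends exactly to $|\sigma|=\sqrt3$ and is cut by windows of stable periodic motion. With a suddenly released brake, hyperbolicity fails at arbitrarily weak coupling and arbitrarily slow modulation. We prove that releasing the brake in two steps removes the windows.

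## 1. Introduction

An attractor is uniformly hyperbolic if perturbations of its trajectories split into exponentially growing and exponentially decaying parts, with uniform rates and angles. Chaos on such an attractor survives small changes of the equations.

The basic example is the Smale–Williams solenoid [1,2]. Here a *Smale–Williams attractor* means a uniformly hyperbolic attractor with one unstable direction, on which the map is conjugate to the shift on the inverse limit of the Bernoulli map $\theta\mapsto2\theta$. Kuznetsov [3] proposed a realization by alternately excited van der Pol oscillators, for which Wilczak [4] gave a computer-assisted proof. Analytic criteria for abstract maps are given in [5,6].

Kuznetsov, Kruglov and Sedova [7–9] introduced two models based on the Froude pendulum. In both, a harmonic of a large oscillation resonantly excites a small one, a mechanism also used in [10]. Their evidence for hyperbolicity and their charts of regimes are numerical. We know of no proof for either model.

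For both models and every constant torque $0<\mu<1$ we establish the following.

1. Smale–Williams attractors exist on open sets of parameters. The limiting chart of regimes is that of the double standard family of Misiurewicz and Rodrigues [11] (Theorem 1 and Proposition 1).
2. Sudden release produces periodic motions with a multiplier exactly equal to one, however weak the coupling and slow the modulation (Theorem 2).
3. Release in two steps gives a solenoid for all sufficiently weak coupling and slow modulation in the range (8) below (Theorem 3).

Theorem 4 carries these statements over to the delay model. Our existence results are asymptotic and do not cover the particular values $a=0.36$, $D=0.8$ simulated in [9]. The passage from a limiting circle map to a solenoid follows the idea of Shilnikov and Turaev; see [5].

## 2. The Froude pendulum

The free pendulum obeys
$$\ddot x-(a-b\dot x^2)\dot x+\sin x=\mu,\qquad 0<\mu<1,\quad b>0. \tag{1}$$
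Put $x_0=\arcsin\mu$ and $\omega=(1-\mu^2)^{1/4}$, and let $0<a<2\omega$. In the variables $p=(\xi,u)=(x-x_0,\dot x)$ write (1) as $\dot p=F(p)$, with flow $\Phi_t$. The origin $O$ is an unstable focus with eigenvalue
$$\lambda=\alpha+i\nu,\qquad \alpha=a/2,\qquad \nu=\sqrt{\omega^2-\alpha^2}.$$
The form $\ell(p)=u-\bar\lambda\xi$ satisfies $\ell\circ F'(0)=\lambda\ell$. We need the following condition.

**(C)** A stable hyperbolic limit cycle surrounds $O$ and attracts every other point inside it.

Let $\Omega$ be the frequency of the cycle. Parametrize it as $\Gamma(\theta)$ with $\dot\theta=\Omega$, and let $U(\theta)=\sum U_ke^{ik\theta}$ be its velocity component.

We use two classical coordinates. The asymptotic phase $\Theta$ is smooth on the basin of the cycle, and $\Phi_t(p)-\Gamma(\Theta(p)+\Omega t)$ decays exponentially in $C^2$ on compact subsets of the basin. Poincaré's linearizing coordinate $z=\ell(p)+O(|p|^2)$ is analytic, satisfies $\dot z=\lambda z$, and extends by the flow to the interior of the cycle. Put
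$$\kappa=(\Omega-\nu)/\alpha,\qquad \chi=\arg z-(\nu/\alpha)\ln|z|.$$
The function $\Theta-\arg z-\kappa\ln|z|$ is single-valued and constant on trajectories, and trajectories are labelled by $\chi \bmod 2\pi$. Hence
$$\Theta=H(z):=\arg z+\kappa\ln|z|+G(\chi), \tag{2}$$
with $G$ smooth and $2\pi$-periodic.

To find a resonant cycle, start with $a=b=0$. Measure the energy $E$ from the bottom of the well and put $I_n(E)=\oint u^n\,dt$. Schaaf's criterion [12] says that the period of $\ddot x+M(x)=0$ strictly increases with energy if $5M''^2-3M'M'''>0$ where $M'>0$, and $MM''<0$ where $M'=0$. For $M=\sin x-\mu$ these expressions equal $5\sin^2x+3\cos^2x$ and $-1\pm\mu$. So the period $I_0$ increases from $2\pi/\omega$ to infinity, and $I_0(E_*)=4\pi/\omega$ for a unique $E_*$.

**Lemma 1.** *We have $(I_4/I_2)'>0$ on $(0,E_*]$, and $U_2\ne0$ on the orbit of energy $E_*$.*

*Proof.* Since $I_2'=I_0$, the function $I_2$ is convex, and $I_2>2\pi E/\omega\ge EI_0/2$ for $E\le E_*$. Since $I_4'=3I_2$, convexity gives $I_4\le\frac32EI_2$. Therefore $I_0I_4<3I_2^2$, which is the first claim.

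Let $x_{1,2}=m\mp s$, with $0<s<\pi$, be points of the well with equal potential. Then $\mu=\sin m\,\sin s/s$, so $\sin m>0$ and
$$M(x_1)+M(x_2)=2\sin m\,(\cos s-\sin s/s)<0.$$
At equal speeds the torque is thus weaker on the right of $x_0$. Any given speed takes longer to reach from the right turning point than from the left one.

Put $\theta=0$ at the right turning point. The speed $w=|U|$ is unimodal on $[0,\pi]$. For $0<\theta<\pi/2$ we have just shown that it returns to the value $w(\theta)$ later than $\pi-\theta$. Hence $w(\theta)<w(\pi-\theta)$, and $\int_0^\pi w\sin2\theta\,d\theta<0$. As $U$ is odd, $U_2\ne0$. ∎

Now let $b=\beta a$, with $(a,\beta)$ near $(0,\beta_*)$, where $\beta_*=I_2(E_*)/I_4(E_*)$. On the half-line $u=0$, $\xi=r\ge0$, the return map $P(r)$ and return time $t_P(r)$ are analytic in $(r,a,\beta)$, including at $r=0$. The energy gain per turn is $a(I_2-\beta I_4)+O(a^2)$. Thus
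$$P(r)=r+arP_1(r,a,\beta),\qquad P_1(r,0,\beta)=\frac{I_2-\beta I_4}{rE'(r)},\qquad P_1(0,0,\beta)=\frac\pi\omega .$$
By Lemma 1, $P_1(\cdot,0,\beta_*)$ is positive up to a simple zero at energy $E_*$. So (C) holds for small $a>0$ and $\beta$ near $\beta_*$, and the cycle depends analytically on the parameters up to $a=0$.

At $a=0$ the frequency $\Omega$ is strictly monotone in $\beta$ and equals $\omega/2$ at $\beta_*$. Hence, for small $a$, adjusting $\beta$ gives any prescribed value of the *detuning*
$$\sigma=(\nu-2\Omega)/\alpha. \tag{3}$$

**Lemma 2.** *For $(a,\beta)$ near $(0,\beta_*)$ with $a>0$, both $G'$ and $G''$ are $O(a)$.*

*Proof.* Let $r_c$ be the point of the cycle on the half-line, and put
$$B(r)=\Omega t_P(r)-2\pi-\kappa\ln(P(r)/r).$$
Then $B(0)=B(r_c)=0$. Also $B$ is uniformly bounded in $C^2$, because $\kappa=O(1/a)$ and $\ln(P/r)=O(a)$.

The function $\Theta(r,0)-\kappa\ln r$ increases by $B(r)$ under $P$. Along an orbit $r_k=P^k(r)$, $0<r<r_c$, it tends to a constant as $k\to+\infty$. By (2) it tends to $G(\chi(r))+\mathrm{const}$ as $k\to-\infty$, where $\chi(r)$ is the value of $\chi$ at $(r,0)$. Therefore
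$$G(\chi(r))=\mathrm{const}-\sum_{k\in\mathbb Z}B(r_k). \tag{4}$$

Put $Y=-2\pi/\chi'(r)$, which is the Szekeres vector field of $P$. Since $\chi\circ P=\chi-2\pi$, we have $Y\circ P=P'Y$. Moreover $Y$ is analytic at $0$, with $Y(0)=0$ and $Y'(0)=2\pi\alpha/\nu=\ln P'(0)$.

Let $\Delta(r)=P(r)-r$, so that $\Delta=O(a)$ and $\sum\Delta(r_k)=r_c$. By the mean value theorem, one step of $P$ multiplies $Y/\Delta$ by $1+O(a)\Delta$. As $r\to0$, this ratio tends to $1+O(a)$. Hence $Y=\Delta\,(1+O(a))$ on $(0,r_c)$. Summing $Y'\circ P-Y'=YP''/P'$ along a backward orbit then gives $Y'=O(a)$.

Apply $Y\,d/dr=-2\pi\,d/d\chi$ to (4) once and twice:
$$2\pi G'=\sum(B'Y)(r_k),\qquad -4\pi^2G''=\sum\big((B''Y+B'Y')Y\big)(r_k).$$
Both series converge locally uniformly. The second is $O(a)$. Up to $O(a)$, the first is a Riemann sum of mesh $O(a)$ for $\int_0^{r_c}B'\,dr=0$. ∎

## 3. Two Froude pendulums with alternating braking

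The first model of [7,9] is
$$\begin{aligned}
\ddot x&=[a-d(t)-b\dot x^2]\dot x-\sin x+\mu+\varepsilon(\dot y-\dot x),\\
\ddot y&=[a-d(t+T/2)-b\dot y^2]\dot y-\sin y+\mu+\varepsilon(\dot x-\dot y).
\end{aligned} \tag{5}$$
The function $d$ has period $T$. On $[0,T)$ it equals $D>a$ for $T/4<t<T/2$ and vanishes elsewhere. We call this *sudden release*. In *two-step release*, $d$ is lowered to $D/2$ during the last $L=\pi/(2\omega)$ time units of braking. This modification adapts the half-step idea of posicast control [13].

We call $(a,b,D)$ *$\delta$-weak* if $0<a<D<\delta$ and $|b/a-\beta_*|<\delta$. The coupling and the period will satisfy
$$0<\varepsilon\le1/K,\qquad K\ln(1/\varepsilon)\le T\le1/(K\varepsilon)$$
for a large constant $K$.

Put $h=T/2$ and $J(\xi,u)=(0,u)$. On $[0,h]$ the state $p$ of the pendulum just released and the state $q$ of the other one obey
$$\dot p=F(p)+\varepsilon J(q-p), \tag{6}$$
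$$\dot q=F(q)-d(t)Jq+\varepsilon J(p-q). \tag{7}$$
As in [9], we use the half-period Poincaré map $\mathcal F:(p(0),q(0))\mapsto(q(h),p(h))$. Its square is the period map. The small parameter of the reduction is $\eta=\varepsilon T$, and our range of $(\varepsilon,T)$ reads
$$0<\varepsilon\le 1/K,\qquad T\ge K\ln(1/\varepsilon),\qquad \eta\le1/K. \tag{8}$$

Suppose the active pendulum has phase $\theta$ when the other is released. To first order the released pendulum is then at $\varepsilon S(\theta)$. Here $S(\theta)$ is the value at $t=h$ of the bounded solution of
$$\dot s=(F'(0)-d(t)J)s+J\Gamma(\theta+\Omega(t-h)),\qquad t\le h,$$
with $d$ continued to the left of the braking interval by the value $D$. Its growing oscillation has complex amplitude $\varepsilon Z(\theta)$, and its phase half a period later is $f(\theta)$, where
$$Z(\theta)=\ell(S(\theta))+\int_0^\infty e^{-\lambda t}U(\theta+\Omega t)\,dt,\qquad f(\theta)=\Omega h+H(\varepsilon Z(\theta)). \tag{9}$$
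Lemma 5 justifies this description whenever (C) holds and $Z$ has no zeros. It provides a trapping solid torus $\mathcal U$, whose maximal attractor we denote by $\Lambda$.

The results are expressed through the double standard map
$$g(\psi)=2\psi+c+A\sin\psi \pmod{2\pi},\qquad A=\sqrt{1+\sigma^2}. \tag{10}$$
Let $\mathcal E$ be the set of $(\sigma,c \bmod 2\pi)$ for which $(g^m)'>1$ everywhere for some $m$. Let $\mathcal P$ be the set for which $g$ has a hyperbolic attracting cycle. These sets are open and disjoint.

**Theorem 1.** *Let $0<\mu<1$, let the release be sudden, and let $\mathcal K\subset\mathcal E\cup\mathcal P$ be compact. There is $\delta>0$ such that each $\delta$-weak triple $(a,b,D)$ admits constants $c_0$ and $K$ with the following property. Suppose (8) holds and $(\sigma,c)\in\mathcal K$, where*
$$c=2\Omega T+4\kappa\ln\varepsilon+c_0. \tag{11}$$
*If $(\sigma,c)\in\mathcal E$, then $\Lambda$ is a Smale–Williams attractor. If $(\sigma,c)\in\mathcal P$, then $\Lambda$ contains an asymptotically stable periodic orbit.*

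**Proposition 1 (chart of regimes).**

- (a) *$\mathcal E$ contains $(\sigma,0)$ for all $|\sigma|<\sqrt3$, and $(0,c)$ for all $c\ne\pi$. It has no point with $|\sigma|\ge\sqrt3$.*
- (b) *For $0<|\sigma|\le\sqrt3$, $\mathcal P$ contains the window $|c-\pi|<|\sigma|-\arctan|\sigma|$.*
- (c) *$\mathcal E\cup\mathcal P$ is dense.*

By (11), the chart repeats in $T$ with step $\pi/\Omega$. Near exact resonance, solenoids fill all but an arbitrarily small fraction of each step. For $0<|\sigma|<\sqrt3$ they alternate with stable periodic motions, although the phase map remains a monotone double covering. The constant $K$ is locally uniform in $(a,b,D)$, so both regimes occupy open sets of parameters.

**Theorem 2.** *Let the release be sudden. Assume (C), $D>a$, $\Omega\ne\nu$, and that $Z$ has no zeros; friction need not be weak. There are $K$ and $L_0$ such that every square of side $L_0$ in the $(\ln\varepsilon,T)$ plane lying in region (8) contains parameters at which $\Lambda$ has a fixed point with multiplier exactly $1$. At these parameters $\Lambda$ is not hyperbolic.*

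These hypotheses hold for weak friction and bounded detuning, including $\sigma=0$, by Section 2 and Lemma 3.

**Theorem 3.** *Let $0<\mu<1$ and $\sigma_0>0$, and let the release be in two steps. There is $\delta>0$ such that each $\delta$-weak triple with $|\sigma|\le\sigma_0$ admits a constant $K$ for which $\Lambda$ is a Smale–Williams attractor throughout region (8).*

### The phase map

For sudden release, $S(\theta+\Omega t)$ is the steady response of the linearized braked pendulum. Its velocity component $V$ has Fourier coefficients
$$V_k=\frac{ik\Omega\,U_k}{\omega^2-k^2\Omega^2+ik\Omega(D-a)}.$$
We have $\Omega(\ell S)'=\lambda\ell S-DV+U$. Integration by parts in (9) then gives
$$\Omega Z'=\lambda Z-DV. \tag{12}$$

**Lemma 3.** *Let $|\sigma|\le\sigma_0$ and let $(a,b,D)$ be $\delta$-weak with $\delta$ small. Then $Z$ has no zeros. After a shift of the origin of $\theta$, for sudden release,*
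$$f(\theta)=2\theta+\tfrac14(c+A\sin4\theta)+O(D),$$
*with $c$ of the form (11). For two-step release, $f(\theta)=2\theta+\mathrm{const}+O(D)$. Both estimates hold in $C^2$, uniformly in $\varepsilon$ and $T$.*

*Proof.* We have $2\Omega=\omega+O(a)$. The denominator of $V_k$ is nonzero and $O(D)$ for $k=\pm2$, and is of order $1+k^2$ otherwise. The $U_k$ decay exponentially, uniformly in the parameters. By Lemma 1, $|V_2|\ge\mathrm{const}/D$.

By (12), $Z_k=DV_k/(\lambda-ik\Omega)$. With $\vartheta=2\theta+\arg V_2$ we obtain, in $C^2$,
$$V=2|V_2|\,[\cos\vartheta+O(D)],\qquad Z=D|V_2|\left[\frac{e^{i\vartheta}}{\alpha(1+i\sigma)}+\frac{e^{-i\vartheta}}{2i\omega}+O(D)\right]. \tag{13}$$
Thus $Z=\mathrm{const}\cdot e^{i\vartheta}(1+O(a))\ne0$, and the first two derivatives of $\chi(\varepsilon Z(\theta))$ are bounded. By (2) and Lemma 2,
$$f=\Omega h+\kappa\ln\varepsilon+\operatorname{Re}[(\kappa-i)\log Z]+G(0)+O(a)\quad\text{in }C^2. \tag{14}$$
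The term in $e^{-i\vartheta}$ has relative size $a$, but it cannot be dropped, because $\kappa$ is of order $1/a$.

Use (12) together with $\operatorname{Re}[(\kappa-i)\lambda]=\Omega$ and $\alpha(\kappa-i)=-\Omega+O(a)$. This gives, in $C^1$,
$$\begin{aligned}
f'&=1-\frac{DV}{\Omega}\operatorname{Re}\frac{\kappa-i}{Z}+O(a)\\
&=1+2\cos\vartheta\,(\cos\vartheta+\sigma\sin\vartheta)+O(D)\\
&=2+A\cos(2\vartheta-\arctan\sigma)+O(D).
\end{aligned}$$
Integrating and shifting $\theta$ proves the first formula. The dependence of $c$ on $\varepsilon$ and $T$ is read from (14).

For two-step release, apply variation of constants on the last $L$ time units. There the linear system differs by $O(D)$ from a harmonic oscillator. Hence $Z$ acquires the additional term
$$\frac D2\int_0^Le^{i\omega t}V(\theta-\Omega t)\,dt+O(D^2|V_2|)=D|V_2|\left[\frac L2e^{i\vartheta}-\frac{e^{-i\vartheta}}{2i\omega}+O(D)\right].$$
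This cancels the term in $e^{-i\vartheta}$ in (13). So $Z=\mathrm{const}\cdot e^{i\vartheta}(1+O(aD))$, and (14) gives the second formula. ∎

### Reduction of the Poincaré map

Fix $\mu,a,b$ satisfying (C), and fix $D>a$. Either release is allowed. From now on constants may depend on these parameters, but not on $(\varepsilon,T)$ in (8).

We write $O_1(s)$ for a quantity that is $O(s)$ together with its first derivative with respect to the data, uniformly in $t$. We take $K$ so large that $\eta$ is small and each of the finitely many factors $e^{-kT}$, $k>0$, below is $O(\varepsilon^2)$.

We first treat (6) and (7) separately, with the forcing regarded as a given element of a bounded set in $C([0,h],\mathbb R^2)$. Put
$$\mathcal Z(\zeta,q)=\ell(\zeta)+\int_0^he^{-\lambda t}\ell(Jq(t))\,dt.$$
Let $Q(t;q_0)$ solve (7) with $\varepsilon=0$ and $Q(0)=q_0$. Let $W(t,s)$ be the evolution matrix of $F'(0)-d(t)J$.

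**Lemma 4.** (a) *For data $(\zeta,q)$ in a bounded set with $|\mathcal Z|$ bounded away from zero, the solution of (6) with $p(0)=\varepsilon\zeta$ is $O_1(1)$, and*
$$p(t)=\Gamma(\Omega t+H(\varepsilon\mathcal Z))+O_1(\eta),\qquad h/2\le t\le h.$$

(b) *For $q_0$ near the cycle, $Q$ is bounded in $C^2$ with respect to $q_0$, and is $O(\varepsilon^2)$ in $C^2$ for $t\ge3h/4$. For data $(q_0,p)$ with $p$ in a bounded set, the solution of (7) with $q(0)=q_0$ satisfies*
$$q=Q+O_1(\eta),\qquad \frac{q(h)}{\varepsilon}=\int_{3h/4}^hW(h,s)Jp(s)\,ds+O_1(\eta).$$

*Proof.* (a) Define $t_1$ by $\varepsilon e^{\alpha t_1}=r_0$, where $r_0$ is a small constant. Then $t_1\le h/4$. The variable $w=\varepsilon^{-1}e^{-\lambda t}z(p)$ satisfies
$$\dot w=e^{-\lambda t}\ell(Jq)+e^{-\lambda t}N(p,q),\qquad N=z'(p)J(q-p)-\ell(Jq).$$
Here $N(0,q)=0$ and $p=z^{-1}(\varepsilon e^{\lambda t}w)$. So for bounded $w$ and $t\le t_1$, the last term and its derivatives in $w$ and $q$ are $O(\varepsilon)$.

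Also $w(0)=\ell(\zeta)+O_1(\varepsilon)$, and the part of the integral in $\mathcal Z$ beyond $t_1$ is $O_1(\varepsilon)$. Gronwall's inequality gives $w=O_1(1)$ on $[0,t_1]$ and $w(t_1)=\mathcal Z+O_1(\eta)$. Thus $p(t_1)$ lies in a fixed compact part of the basin of the cycle, and
$$\Theta(p(t_1))=\Omega t_1+H(\varepsilon\mathcal Z)+O_1(\eta).$$

For $t\ge t_1$ use nonlinear variation of constants:
$$p(t)=\Phi_{t-t_1}(p(t_1))+\varepsilon\int_{t_1}^t\Phi'_{t-s}(p(s))\,J(q(s)-p(s))\,ds. \tag{15}$$
On compact parts of the basin, $\Phi_t'$ and $\Phi_t''$ are bounded uniformly in $t\ge0$. Hence the integral term is $O(\eta)$, and by continuation $p$ stays in such a part.

Differentiating (15) with respect to the data gives $\|\partial p\|\le C+C\eta\|\partial p\|$. So $p=O_1(1)$ and the integral term is $O_1(\eta)$. Exponential convergence to the cycle proves (a).

(b) The vector $(-F_2,F_1)$ is an outward normal to the cycle. Its scalar product with the braked field is $-Du^2\le0$, so the closed disc bounded by the cycle is positively invariant under braking. In this disc $\dot E=(a-D-bu^2)u^2$, and $O$ is the only equilibrium. By LaSalle's principle the disc, and hence a neighbourhood of it, is attracted to $O$. Since $D>a$, the convergence is exponential, with derivatives.

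Let $\Psi_{t,s}$ be the evolution maps of (7) with $\varepsilon=0$. It follows that their first two derivatives are bounded near the trajectories $Q$. For $t\ge h/2$ these derivatives are $O(e^{-k(t-\max(s,h/2))})$ with some $k>0$. The final interval of fixed length $L$ affects only the constants. This proves the claims on $Q$.

The analogue of (15) is
$$q(t)=Q(t)+\varepsilon\int_0^t\Psi'_{t,s}(q(s))\,J(p(s)-q(s))\,ds.$$
As before, it gives $q=Q+O_1(\eta)$. At $t=h$, the interval $s\le3h/4$ contributes $O_1(\varepsilon)$ to the integral. For $s\ge3h/4$ we have $q(s)=O_1(\eta)$, and therefore
$$\Psi'_{h,s}(q(s))=W(h,s)+e^{-k(h-s)}O_1(\eta).$$
This proves the last formula. ∎

If the forcing $p$ in (b) is the solution from (a), the two parts combine to give
$$p(h)=\Gamma(\varphi)+O_1(\eta),\qquad q(h)/\varepsilon=S(\varphi)+O_1(\eta),\qquad \varphi=\Omega h+H(\varepsilon\mathcal Z). \tag{16}$$

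**Lemma 5.** *Suppose $Z$ has no zeros, and use the coordinates $X=(\zeta,q_0)=(p(0)/\varepsilon,q(0))$. There are a closed curve $\iota(\theta)$, a neighbourhood $\mathcal U$ of it of fixed radius, and a circle-valued function $\varphi$ on $\mathcal U$ with the following property.*

**(R)** *The first two derivatives of $\iota$ and $\varphi$ are uniformly bounded, $\mathcal F=\iota\circ\varphi+O_1(\eta)$ on $\mathcal U$, and $\varphi\circ\iota=f+O_1(\eta)$.*

*Proof.* Put
$$\iota=(S,\Gamma),\qquad \varphi(X)=\Omega h+H\big(\varepsilon\mathcal Z(\zeta,Q(\cdot\,;q_0))\big).$$
On the curve, $\mathcal Z=Z(\theta)+O_1(e^{-\alpha h/2})$. So $|\mathcal Z|$ is bounded below on a fixed neighbourhood, and $\varphi\circ\iota=f+O_1(\eta)$. The derivative bounds follow from (2) and Lemma 4(b).

Compose the solution operators $q\mapsto p$ and $p\mapsto q$ of Lemma 4. On a small fixed ball about $Q$ the result is $Q+O_1(\eta)$, which is a contraction. Its fixed point solves the coupled system and equals $Q+O_1(\eta)$ as a function of $X$. Now apply (16). ∎

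In particular, $\mathcal F(\mathcal U)$ has compact closure inside $\mathcal U$. So $\Lambda=\bigcap_n\mathcal F^n(\mathcal U)$ is a compact invariant set attracting $\mathcal U$.

### Hyperbolicity and the chart of regimes

The next lemma is a variant of the criteria in [5,6] that serves both models.

**Lemma 6.** *Let (R) hold in a Banach space, let $\mathcal F(\mathcal U)$ be relatively compact, and let $\mathcal F$ be injective on $\Lambda$. Then the following hold for small $\eta$.*

- (a) *If $f$ has degree two and $(f^m)'\ge2$ for a fixed $m$, then $\Lambda$ is a Smale–Williams attractor.*
- (b) *If $f^n$ maps an interval $I$ into its interior and $|(f^n)'|<1$ on $I$, with fixed $n$ and fixed margins, then $\Lambda$ contains an asymptotically stable periodic orbit.*

*Proof.* Replace $f$ by $\varphi\circ\iota$, which changes the margins by $O(\eta)$, and put $R=\mathcal F-\iota\circ\varphi$. A full orbit in $\mathcal U$ has the form $X_n=\iota(\theta_n)+y_n$, where
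$$\theta_{n+1}=\varphi(\iota(\theta_n)+y_n),\qquad y_{n+1}=R(\iota(\theta_n)+y_n). \tag{17}$$

(a) We have $y_n=O(\eta)$ and $\theta_{n+1}=f(\theta_n)+O(\eta)$. Since $f$ is expanding, $(\theta_n)$ is shadowed within $O(\eta)$ by a unique full orbit $(\bar\theta_n)$ of $f$.

Conversely, given $(\bar\theta_n)$, put $\theta_n=\bar\theta_n+s_n$. The first equation of (17) becomes
$$s_{n+1}-f'(\bar\theta_n)s_n=\varphi(\iota(\bar\theta_n+s_n)+y_n)-f(\bar\theta_n)-f'(\bar\theta_n)s_n.$$
By expansion, the operator on the left has a uniformly bounded inverse on bounded sequences. Thus (17) is a fixed point problem for $(s,y)$.

Use the norm $\max(\|s\|,\eta^{-1/2}\|y\|)$. On the ball of radius $\eta^{1/4}$ the map has Lipschitz constant $O(\eta^{1/4})$, and it moves the centre by $O(\eta^{1/2})$. It therefore has exactly one fixed point there. The ball contains every solution with $s,y=O(\eta)$.

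Shadowing is therefore a bijection between the full orbits of $\mathcal F$ and those of $f$. It has closed graph, and both orbit spaces are compact in the product topology, so it is a homeomorphism. By injectivity, full orbits of $\mathcal F$ are identified with points of $\Lambda$. An expanding circle map of degree two is conjugate to doubling, so we obtain the required conjugacy.

Along an orbit,
$$\mathcal F'(X_n)=\iota'(\theta_{n+1})\,\varphi'(X_n)+O(\eta),\qquad \varphi'(X_n)\,\iota'(\theta_n)=f'(\bar\theta_n)+O(\eta).$$
The leading rank-one operators expand the lines spanned by $\iota'(\theta_n)$ exponentially and annihilate $\ker\varphi'(X_n)$. The corresponding projections are uniformly bounded, since $f'$ is bounded away from zero. This is an exponential dichotomy with uniform constants.

Such dichotomies persist under uniformly small perturbations, also for noninvertible operators in a Banach space, and the unstable dimension is preserved [14, §7.6]. Hence $\Lambda$ is uniformly hyperbolic with one unstable direction.

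(b) The $n$th iterate of (17) maps $I\times\{\|y\|\le C\eta\}$ into itself. It is a contraction in the norm $\max(|\theta|,\eta^{-1/2}\|y\|)$. ∎

**Proof of Theorems 1 and 3.** The map $\mathcal F$ is a diffeomorphism onto its image, so Lemmas 5 and 6 apply. Theorem 3 follows from Lemma 3 and Lemma 6(a) with $m=2$.

For Theorem 1, Lemma 3 shows that $f$ is $O(D)$-close in $C^2$ to $f_0(\theta)=2\theta+\frac14(c+A\sin4\theta)$. This map satisfies $4f_0(\theta)=g(4\theta)$, and so $(f_0^m)'(\theta)=(g^m)'(4\theta)$.

On $\mathcal K\cap\mathcal E$, compactness gives a common $m$ with $(g^m)'\ge3$. For small $\delta$, Lemma 6(a) applies.

On $\mathcal K\cap\mathcal P$, the preimage of an attracting cycle of $g$ under $\theta\mapsto4\theta$ is a finite set that $f_0$ maps into itself. It therefore contains an attracting cycle of $f_0$. The hypothesis of Lemma 6(b) is $C^1$-open, and compactness makes its margins uniform. ∎

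**Proof of Proposition 1.** We use Mañé's theorem [15]: a $C^2$ circle covering of degree two, without critical points and with all cycles hyperbolic and repelling, has an expanding iterate.

(a) If $|\sigma|\ge\sqrt3$, then $A\ge2$ and $g'$ has a zero. If $\sigma=0$, then $g'\ge1$, with equality only at $\pi$. Since $g(\pi)=c$, we get $(g^2)'>1$ for $c\ne\pi$.

The existence of expanding parameters for $A<2$ is known [16]. We check $c=0$ directly. The map $g/2$ sends $[0,\pi]$ onto itself, and concavity of the sine gives
$$\sin\frac{g(\psi)}2\le\sin\psi+\frac A2\sin\psi\cos\psi=g'(\psi)\sin\frac\psi2\cos\frac\psi2 .$$
By oddness, $g'(\psi)\,|\sin(\psi/2)|>|\sin(g(\psi)/2)|$ for all $\psi\ne0 \bmod 2\pi$. Multiplying along any cycle other than $\{0\}$ shows that its multiplier exceeds $1$. Also $g'(0)>1$. Mañé's theorem applies.

(b) The point $\pi+s$ is fixed when $c=\pi+A\sin s-s \bmod 2\pi$. Its multiplier $2-A\cos s$ lies in $[0,1)$ for $|s|<\arctan|\sigma|$. These values of $s$ give the stated window.

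(c) Let $A<2$. Then $\partial_cg^n\ge1$, so the equation $g^n(\psi)=\psi+2\pi j$ defines $c$ as a smooth function of $\psi$. Neutral cycles occur only at its critical values, which have measure zero. By Mañé's theorem, almost every $c$ therefore gives a point of $\mathcal E\cup\mathcal P$.

For $A>2$, Rempe-Gillen and van Strien [17] proved that the parameters $(A,c)$ for which both critical points converge to attracting cycles are dense. ∎

**Proof of Theorem 2.** For each $\theta$, the equation $y=R(\iota(\theta)+y)$ has a unique solution $y=O(\eta)$, continuous in $(\theta,\varepsilon,T)$. The point $X=\iota(\theta)+y$ is fixed if $\varphi(X)=\theta \bmod 2\pi$.

For the solution starting at $X$, let $u_p$ and $u_q$ be the two velocities. By Lemmas 4 and 5 and formula (2), with a continuous lift of $\varphi$,
$$\begin{aligned}
u_p(0)/\varepsilon&=V(\theta)+O(\eta),\\
u_q(h/2)&=U(\theta+\Omega T/4)+O(\eta),\\
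\varphi(X)-\theta&=\Omega T/2+\kappa\ln\varepsilon+O(1).
\end{aligned}$$

Take $\theta$, $\theta+\Omega T/4$ and $\ln\varepsilon$ as independent variables. The functions $V$ and $U$ have zero mean and are not identically zero. So we can confine the first two variables to intervals at whose ends $V$ and $U$, respectively, have opposite signs. The second interval may be shifted by any multiple of $2\pi$.

Since $\kappa\ne0$, we can confine $\ln\varepsilon$ to any interval of a sufficiently large fixed length, so that $\varphi(X)-\theta-2\pi j$ has opposite signs on the two end faces for some integer $j$. The projection of such a box fits in any square of large side $L_0$. By the Poincaré–Miranda theorem, the box contains a fixed point with $u_p(0)=u_q(h/2)=0$.

At this fixed point $q(h)=p(0)$. The velocity $u_q$ therefore vanishes both when the brake is applied and when it is released. So $d(t)Jq(t)$ is continuous, and its derivative away from the switching times is $d(t)J\dot q(t)$. Differentiating (6) and (7) shows that $(\dot p,\dot q)$ is a continuous solution of the variational equations.

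The same equations give $\dot q(h)=\dot p(0)$ and $\dot p(h)=\dot q(0)$. Finally $\dot q(0)\ne0$, because $q(0)$ is near the cycle. Hence $(\dot p(0),\dot q(0))$ is an eigenvector of $\mathcal F'$ with eigenvalue $1$. ∎

## 4. A Froude pendulum with delayed feedback and braking

The second model of [8,9] is
$$\ddot x=[a-d(t)-b\dot x^2]\dot x-\sin x+\mu+\varepsilon\big(\dot x(t-T/2)-\dot x(t)\big), \tag{18}$$
with the same function $d$. As its state we take the motion $q\in C([0,h],\mathbb R^2)$ during the half-period before a release, with the norm
$$\|q\|=\max_t|q(t)|+|q(h)|/\varepsilon.$$

During the next half-period, the motion $p$ solves (6) with forcing $q$ and $p(0)=q(h)$. During the following one, the motion $\hat q$ solves (7) with forcing $p$ and $\hat q(0)=p(h)$. The period map is $\mathcal F(q)=\hat q$.

**Theorem 4.** *Theorems 1–3 hold for the period map of (18), with the same phase map $f$ and the same $c$. The trapping region is a neighbourhood of a closed curve in the space of histories.*

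*Proof.* Put
$$\iota(\theta)=Q(\cdot\,;\Gamma(\theta))+\varepsilon S(\theta),\qquad \varphi(q)=\Omega h+H\big(\varepsilon\mathcal Z(q(h)/\varepsilon,q)\big).$$
Since $Q(h)=O(\varepsilon^2)$ in $C^2$, the first two derivatives of $\iota$ are bounded in our norm. The map $q\mapsto\mathcal Z(q(h)/\varepsilon,q)$ is linear and uniformly bounded, and equals $Z(\theta)+O_1(\varepsilon)$ on the curve. So $\varphi$ has bounded derivatives on a fixed neighbourhood $\mathcal U$, and $\varphi\circ\iota=f+O_1(\eta)$.

Lemma 4 and (16) give
$$\hat q=Q(\cdot\,;\Gamma(\varphi))+O_1(\eta)\ \text{ uniformly on }[0,h],\qquad \hat q(h)/\varepsilon=S(\varphi)+O_1(\eta).$$
Thus (R) holds.

The images $\hat q$ are uniformly Lipschitz, so $\mathcal F(\mathcal U)$ is relatively compact. Histories in $\Lambda$ satisfy $\dot\xi=u$, and on such histories $\mathcal F$ is injective. Indeed, $\hat q$ determines $Jp$ through (7) and also determines $p(h)$, hence all of $p$. In turn $p$ determines $Jq$ through (6) and also determines $q(h)$, hence all of $q$. Lemma 6 applies, and the proofs of Theorems 1 and 3 are unchanged.

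Finally, the pair $(p,q)$ constructed in the proof of Theorem 2 solves (6) and (7) with $p(0)=q(h)$ and $q(0)=p(h)$. So $q$ is a fixed point of the delay map. It lies within $O(\eta)$ of the curve $\iota$, and hence in $\Lambda$. The pair $(\dot p,\dot q)$ solves the variational equations with the same boundary conditions, so $\dot q$ is an eigenvector with eigenvalue $1$. ∎

Both models therefore have the same limiting chart. This is consistent with the close resemblance of the two computed charts in [9].

## 5. Conclusion

Both Froude pendulum models have uniformly hyperbolic Smale–Williams attractors for every torque $0<\mu<1$, including the value $0.087$ used in [9]. For weak friction and sudden release, the limiting phase dynamics is the double standard map (10). Its hyperbolic region spans exactly the detunings $|\nu-2\Omega|<\sqrt3\,a/2$ and is interrupted by periodic windows. Weakening the coupling and slowing the modulation do not remove the failures of hyperbolicity. Holding the brake at half strength for the last quarter of a natural period does remove them, and makes the phase map close to the Bernoulli map.

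The thresholds $\delta$ and $K$ are not explicit. A proof at the parameter point simulated in [9] remains open.

## References

1. Smale, S., Differentiable dynamical systems, *Bull. Amer. Math. Soc.*, 1967, vol. 73, pp. 747–817.
2. Williams, R., Expanding attractors, *Publ. Math. IHÉS*, 1974, no. 43, pp. 169–203.
3. Kuznetsov, S.P., Example of a physical system with a hyperbolic attractor of the Smale–Williams type, *Phys. Rev. Lett.*, 2005, vol. 95, 144101.
4. Wilczak, D., Uniformly hyperbolic attractor of the Smale–Williams type for a Poincaré map in the Kuznetsov system, *SIAM J. Appl. Dyn. Syst.*, 2010, vol. 9; arXiv:1006.0614.
5. Shilnikov, L., Shilnikov, A. and Turaev, D., Showcase of blue sky catastrophes, arXiv:1310.5233.
6. Glyzin, S.D., Kolesov, A.Yu. and Rozov, N.Kh., Solenoidal attractors of diffeomorphisms of annular sets, *Russian Math. Surveys*, 2020, vol. 75, pp. 197–252.
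7. Kuznetsov, S.P. and Kruglov, V.P., Hyperbolic chaos in a system of two Froude pendulums with alternating periodic braking, *Commun. Nonlinear Sci. Numer. Simul.*, 2019, vol. 67, pp. 152–161.
8. Kuznetsov, S.P. and Sedova, Yu.V., Robust hyperbolic chaos in Froude pendulum with delayed feedback and periodic braking, *Int. J. Bifurcation Chaos*, 2019, DOI:10.1142/S0218127419300350.
9. Kuznetsov, S.P., Kruglov, V.P. and Sedova, Yu.V., Mechanical systems with hyperbolic chaotic attractors based on Froude pendulums, *Russ. J. Nonlinear Dyn.*, 2020, vol. 16, pp. 51–58; arXiv:1909.01155.
10. Doroshenko, V.M., Kruglov, V.P. and Kuznetsov, S.P., Smale–Williams solenoids in a system of coupled Bonhoeffer–van der Pol oscillators, *Russ. J. Nonlinear Dyn.*, 2018, vol. 14, pp. 435–451.
11. Misiurewicz, M. and Rodrigues, A., Double standard maps, *Comm. Math. Phys.*, 2007, vol. 273, pp. 37–65.
12. Schaaf, R., A class of Hamiltonian systems with increasing periods, *J. Reine Angew. Math.*, 1985, vol. 363, pp. 96–109.
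13. Smith, O.J.M., Posicast control of damped oscillatory systems, *Proc. IRE*, 1957, vol. 45, pp. 1249–1255.
14. Henry, D., *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math., vol. 840, Springer, 1981.
15. Mañé, R., Hyperbolicity, sinks and measure in one dimensional dynamics, *Comm. Math. Phys.*, 1985, vol. 100, pp. 495–524.
16. Benedicks, M., Misiurewicz, M. and Rodrigues, A., Expansion properties of double standard maps, arXiv:2002.02019.
17. Rempe-Gillen, L. and van Strien, S., Density of hyperbolicity for classes of real transcendental entire functions and circle maps, *Duke Math. J.*, 2015, vol. 164; arXiv:1005.4627.
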